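# Torsion divisor classes of small degree on modular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the modular curve of a congruence subgroup of index $\mu$ and level not divisible by $210$. We show that two distinct effective non-cuspidal divisors of degree $d\le \mu/4848$ on $X(\mathbb C)$ never differ by a torsion point of the Jacobian. For the remaining levels the bound is weaker by at most a logarithm of the level. This determines the torsion points on the symmetric powers of $X$ in a range that is optimal up to the constant. It extends a criterion of Derickx and Stoll for points of small degree from $\mathbb Q$ to all subfields of $\mathbb C$, with a constant independent of the field. It also shows that modular forms of small weight with a multiplier system of finite order have no zeros.

## 1. Introduction

Let $S(d)$ be the set of primes that occur as the order of a point on an elliptic curve over a number field of degree $d$. It is finite by Merel's theorem [Me]; see [Y] for a recent new proof. Derickx and Stoll [DS] show that $\max S(d)\le 3d+1$ for large $d$, assuming conjectures on central $L$-values.

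Their argument has two parts. The first uses information on Mordell–Weil ranks to turn a point of small degree on $X_1(p)$ into a divisor of small degree whose class is torsion. The second shows that such a divisor is supported on the cusps. This second part depends on the divisor being rational, since it uses a Hecke operator of small degree that kills the rational torsion. We show here that its conclusion holds over $\mathbb C$.

A divisor $D$ of degree zero can be written as $D^+-D^-$ with $D^\pm$ effective and disjoint. We put $d(D)=\deg D^+$. The gonality $\operatorname{gon}(X)$, which we always take over $\mathbb C$, is the least value of $d(D)$ for a nonzero principal divisor $D$.

**Definition 1.1.** The *torsion gonality* $\operatorname{tgon}(X)$ of a modular curve $X$ is the least value of $d(D)$, where $D$ runs over the divisors of degree zero on $X(\mathbb C)$ that have torsion class and are not supported on the cusps.

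Cuspidal divisors have to be excluded, since their classes are torsion by the Manin–Drinfeld theorem [Ma, Dr]. Two general fibers of a map to $\mathbb P^1$ show that $\operatorname{tgon}(X)\le\operatorname{gon}(X)$.

Raynaud's theorem [Ra] gives the qualitative structure of the torsion points on a subvariety of a Jacobian, but does not identify them. The closest explicit result is the following, conjectured by Coleman, Kaskel and Ribet.

**Theorem 1.2** (Baker [B], Tamagawa [T]). *Let $p\ge23$ be prime, and let $x\in X_0(p)(\mathbb C)$ be such that $[x-\infty]$ is torsion. Then $x$ is a cusp or a hyperelliptic branch point.*

The proof in [RK] rests on a classification of the "almost rational" torsion points of $J_0(p)$, which also gives information on divisors of higher degree on $X_0(p)$. It uses Mazur's theory of the Eisenstein ideal and Ribet's level-lowering theorem.

### 1.1. New results

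For $N\ge1$, let $\ell(N)$ be the least prime not dividing $N$, and put
$$\kappa(N)=\max\{48,\ 6\ell(N)+6\}.$$
Thus $\kappa(N)=48$ unless $210\mid N$, and $\kappa(N)=O(\log 2N)$ in general.

**Theorem 1.3.** *For all $N\ge5$,*
$$\frac{\operatorname{gon}(X_1(N))}{\kappa(N)}\le\operatorname{tgon}(X_1(N))\le\operatorname{gon}(X_1(N)).$$

By the *index* of a congruence subgroup we mean the index of its image in $\mathrm{PSL}_2(\mathbb Z)$.

**Theorem 1.4.** *Let $\Gamma\subseteq\mathrm{SL}_2(\mathbb Z)$ contain $\Gamma(N)$ and have index $\mu$. Then*
$$\operatorname{tgon}(X_\Gamma)>\frac{\mu}{101\,\kappa(N)}.$$
*In particular, for $d\le\mu/(101\kappa(N))$ the effective non-cuspidal divisors of degree $d$ inject into $\operatorname{Pic}(X_{\Gamma,\mathbb C})\otimes\mathbb Q$.*

The $j$-map has degree $\mu$, so the bound is optimal up to the factor $101\kappa(N)$. There is no assumption on the order of the torsion class or on the field of definition. Section 7 applies this to points of small degree over arbitrary fields. Section 8 proves the following.

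**Theorem 1.5.** *A nonzero holomorphic modular form of weight $k\le 1/404$, with a multiplier system of finite order on a congruence subgroup of level not divisible by $210$, has no zeros in the upper half-plane.*

These results fall short of the problem that motivated them. They say nothing about ranks, so they do not remove the conjectures from [DS], and they give no new bound for $S(d)$.

The main step is in Section 4. The Eichler–Shimura relation implies a Cayley–Hamilton identity for the Galois action on torsion points, an identity also used by Boston, Lenstra and Ribet [BLR]. Taking commutators eliminates the Hecke operator from it. What remains is a relation of bounded length in the Galois group ring, which by gonality holds for the divisor itself. But Galois acts on divisors by permutations, so its eigenvalues there have absolute value $1$. We show that this forces the action to be abelian.

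Playing short Galois relations against the geometry of a curve is an idea of Lang, developed in [B, T, RK]. Section 5 combines a local argument of the kind used by Ribet in [Ri] with the method of [DS].

### AI Declaration

This paper was written by an AI system (Claude). Its proofs use no computer calculations.

## 2. Hecke correspondences and the Galois action

In Sections 2–5 we fix $N\ge5$. Let $X=X_1(N)$ be the model over $\mathbb Q$ whose non-cuspidal points classify pairs $(E,P)$ with $P$ of order $N$. Its Jacobian $J$ extends to an abelian scheme over $\mathbb Z[1/N]$.

The diamond operators $\langle a\rangle(E,P)=(E,aP)$ form a finite abelian group $\Delta$. For a prime $q\nmid N$, the Hecke correspondence is
$$T_q(E,P)=\sum_{\#C=q}(E/C,\,P+C).$$
It is effective of degree $q+1$. These operators are defined over $\mathbb Q$ and commute with one another.

We use two known facts. The first is the Eichler–Shimura relation [DSh, Theorem 8.7.2]. If $F$ is the $q$-power Frobenius map, then
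$$T_q=F+q\langle q\rangle F^{-1}\qquad\text{on }J(\bar{\mathbb F}_q).\tag{2.1}$$
The second is a special case of [DS, Proposition 2.2], obtained by writing $h$ as a difference of polynomials with nonnegative coefficients.

**Proposition 2.1.** *Let $q\nmid N$ be prime and let $h\in\mathbb Z[x]$ be monic and nonconstant. A divisor $D$ on $X(\mathbb C)$ with $h(T_q)D=0$ is supported on the cusps.*

Let $G=\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, and let $\chi\colon G\to\hat{\mathbb Z}^\times$ be the cyclotomic character. For $\sigma\in G$, write $\langle\sigma\rangle=\langle\chi(\sigma)\bmod N\rangle$ and
$$\delta(\sigma)=\chi(\sigma)\langle\sigma\rangle .$$
Then $\delta(\sigma)$ is an automorphism of $J_{\rm tors}=J(\bar{\mathbb Q})_{\rm tors}$ that commutes with $G\times\Delta$, and it is multiplicative in $\sigma$. We write $[u,v]=uv-vu$.

**Lemma 2.2.** *For all $\sigma,\tau\in G$,*
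$$[\sigma,\tau]+\delta(\sigma)[\sigma^{-1},\tau]=0\qquad\text{on }J_{\rm tors}.\tag{2.2}$$

*Proof.* Fix $n\ge1$. By Chebotarev's theorem, the restriction of $\sigma$ to $\mathbb Q(J[n],\mu_{nN})$ is the Frobenius element at a place above some prime $q\nmid nN$. Then $\chi(\sigma)\equiv q\pmod{nN}$, and reduction at this place is injective on $J[n]$. By (2.1), the operator $\sigma+\delta(\sigma)\sigma^{-1}$ agrees with $T_q$ on $J[n]$. Since $T_q$ is defined over $\mathbb Q$, it commutes with $\tau$. ∎

## 3. Gonality and short relations

We need the following lower bound, in the form given in [DS, Section 3]. It combines Abramovich's inequality $\operatorname{gon}(X)\ge\lambda_1\mu/24$ [A] with the estimate $\lambda_1\ge975/4096$ of Kim and Sarnak [KS].

**Theorem 3.1.** *If $\mu$ is the index of $\Gamma_1(N)$, then*
$$\operatorname{gon}(X_1(N))\ge\frac{325}{2^{15}}\,\mu>\frac{\mu}{101}.$$

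For a divisor $D=\sum n_x x$ of degree zero we have $d(D)=\frac12\sum|n_x|$. So $d$ satisfies the triangle inequality and is invariant under permutations of the points. Also, $d(T_qD)\le(q+1)\,d(D)$.

**Lemma 3.2.** *Let $D$ be a divisor of degree zero on $X(\mathbb C)$ with $d(D)<\operatorname{gon}(X)$. If $D$ is principal, then $D=0$.*

*Proof.* A nonconstant function with divisor $D$ would have degree $d(D)$. ∎

**Lemma 3.3.** *Let $D$ be a divisor of degree zero on $X(\mathbb C)$ with torsion class and with $2d(D)<\operatorname{gon}(X)$. Then $D$ is supported on $X(\bar{\mathbb Q})$.*

*Proof.* The class of $D$ lies in $J(\bar{\mathbb Q})$. Hence $\sigma D-D$ is principal for every $\sigma\in\operatorname{Aut}(\mathbb C/\bar{\mathbb Q})$, and it vanishes by Lemma 3.2. So every point in the support of $D$ has a finite orbit under $\operatorname{Aut}(\mathbb C/\bar{\mathbb Q})$, and is therefore algebraic. ∎

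Now let $D$ be a divisor of degree zero on $X(\bar{\mathbb Q})$ with torsion class. Put $\mathcal G=G\times\Delta$. We attach three $\mathcal G$-modules to $D$:

- the group $\Lambda$ of divisors generated by the finitely many divisors $gD$, for $g\in\mathcal G$;
- the complex vector space $V=\Lambda\otimes\mathbb C$;
- the image $M$ of $\Lambda$ in $J_{\rm tors}$.

The group $\Lambda$ is free of finite rank, and $\mathcal G$ acts on it through a finite quotient.

The *length* of $r=\sum r_g\,g\in\mathbb Z[\mathcal G]$ is $|r|=\sum|r_g|$. It satisfies $|rr'|\le|r|\,|r'|$.

**Lemma 3.4.** *If $r\in\mathbb Z[\mathcal G]$ kills $M$ and $|r|\,d(D)<\operatorname{gon}(X)$, then $r$ kills $V$.*

*Proof.* For each $g\in\mathcal G$, the divisor $rgD$ is principal and satisfies $d(rgD)\le|r|\,d(D)$. It vanishes by Lemma 3.2. ∎

## 4. A criterion for an abelian field of definition

**Proposition 4.1.** *Let $D$ be a divisor of degree zero on $X(\bar{\mathbb Q})$ with torsion class. If $48\,d(D)<\operatorname{gon}(X)$, then $D$ is fixed by $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q^{\rm ab})$.*

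*Proof.* Since $\chi$ is surjective, we can choose $s\in G$ such that $\chi(s)$ has component $3$ in $\mathbb Z_2^\times$ and component $2$ in $\mathbb Z_q^\times$ for every odd prime $q$. Put $\varepsilon=\langle s\rangle$. Then $\delta(s)$ acts as $2\varepsilon$ on the odd part of $J_{\rm tors}$ and as $3\varepsilon$ on its $2$-primary part.

We first show that $s$ commutes with $\mathcal G$ on $V$. For $b\in\{2,3\}$, put
$$u_b=s+b\,\varepsilon s^{-1}\in\mathbb Z[\mathcal G].$$
Let $\tau,\tau'\in G$. By (2.2), $[u_2,\tau]$ kills the odd part of $J_{\rm tors}$ and $[u_3,\tau']$ kills the $2$-primary part. Both parts are stable under $\mathcal G$. So for every $g\in\mathcal G$, the element
$$[u_2,\tau]\;g\;[u_3,\tau']$$
kills $J_{\rm tors}$. Its length is at most $6\cdot8=48$, so it kills $V$ by Lemma 3.4.

The representation $V$ is a direct sum of irreducible ones. Let $W$ be one of them. The elements of $\mathcal G$ span $\operatorname{End}_{\mathbb C}(W)$, and therefore
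$$[u_2,\tau]\cdot\operatorname{End}_{\mathbb C}(W)\cdot[u_3,\tau']=0\qquad\text{for all }\tau,\tau'\in G.$$
If $A$ and $B$ are nonzero endomorphisms of $W$, then $A\cdot\operatorname{End}_{\mathbb C}(W)\cdot B\ne0$. Hence there is $b\in\{2,3\}$ such that $u_b$ commutes with all of $G$ on $W$. It also commutes with the central subgroup $\Delta$.

By Schur's lemma, $u_b$ acts on $W$ as a scalar $z$, and $\varepsilon$ acts as a root of unity $\zeta$. Every eigenvalue of $s$ on $W$ is thus a root of
$$x^2-zx+b\zeta .$$
These eigenvalues are roots of unity, whereas the product of the two roots of the polynomial has absolute value $b>1$. So $s$ has only one eigenvalue on $W$. Since $s$ acts with finite order, it acts on $W$ as a scalar. This holds for every $W$, so $s$ commutes with $\mathcal G$ on $V$, hence also on $\Lambda$ and on $M$.

Now let $\sigma,\tau\in G$ be arbitrary. Apply (2.2) with $s\sigma$ in place of $\sigma$. Since $s$ is central on $M$, this gives
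$$s[\sigma,\tau]+\delta(s)\,s^{-1}\,\delta(\sigma)[\sigma^{-1},\tau]=0\qquad\text{on }M.$$
By (2.2) itself, $\delta(\sigma)[\sigma^{-1},\tau]=-[\sigma,\tau]$. Therefore $(s^2-\delta(s))[\sigma,\tau]$ kills $M$. Considering the odd and the $2$-primary parts separately, we see that
$$(s^2-2\varepsilon)(s^2-3\varepsilon)\,[\sigma,\tau]$$
kills $M$. This element has length at most $3\cdot4\cdot2=24$, so it kills $V$.

Its first two factors are invertible on $V$, because $s$ and $\varepsilon$ act on each $W$ by roots of unity. Hence $[\sigma,\tau]=0$ on $V$. So $G$ acts on $V$ through an abelian quotient, which proves the claim. ∎

**Remark 4.2.** The proof uses only the identity (2.2). It involves no prime of good reduction, and the constant $48$ is valid for every level.

## 5. Torsion classes over abelian fields

Let $\ell\nmid N$ be a prime. Fix an embedding $\bar{\mathbb Q}\hookrightarrow\bar{\mathbb Q}_\ell$. It determines an inertia group $I\subset G$ and a reduction map $J(\bar{\mathbb Q})\to J(\bar{\mathbb F}_\ell)$. Write $\chi_\ell$ for the $\ell$-adic component of $\chi$.

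Reduction need not be injective on torsion points over a ramified field. The next lemma serves as a substitute.

**Lemma 5.1.** *Let $Q\in J(\mathbb Q^{\rm ab})$ be a torsion point that reduces to zero. Then $Q$ has $\ell$-power order, and $\iota Q=\chi_\ell(\iota)Q$ for all $\iota\in I$.*

*Proof.* Reduction is injective on torsion of order prime to $\ell$, which gives the first statement.

Let $B$ be the finite $I$-module generated by $Q$, and let $R$ be the valuation ring of the maximal unramified extension of $\mathbb Q_\ell$. The schematic closure $\mathcal B$ of $B$ in the abelian scheme $J_R$ is a finite flat group scheme. It is connected, since all points of $B$ reduce to zero.

Take the closures of the terms of a composition series of the $I$-module $B$. This gives a filtration of $\mathcal B$ whose successive quotients are connected finite flat group schemes with simple generic fibers.

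By the Kronecker–Weber theorem, $I$ acts on $B$ through $\chi_\ell\colon I\to\mathbb Z_\ell^\times$. The pro-$\ell$ group $1+\ell\mathbb Z_\ell$ acts trivially on any simple module of $\ell$-power order. The simple $\mathbb F_\ell$-representations of $\mathbb F_\ell^\times$ are one-dimensional. So each of the successive quotients has order $\ell$.

The ring $R$ is strictly henselian with uniformizer $\ell$. By the classification of Tate and Oort [TO], a group scheme of order $\ell$ over $R$ is therefore isomorphic to $\mathbb Z/\ell\mathbb Z$ or to $\mu_\ell$. Our quotients are connected, so they are all isomorphic to $\mu_\ell$.

The Cartier dual of $\mathcal B$ is then a successive extension of étale group schemes, hence étale. Thus $I$ acts trivially on $\operatorname{Hom}(B,\bar{\mathbb Q}_\ell^\times)$, which means that it acts on $B$ by $\chi_\ell$. ∎

**Proposition 5.2.** *Let $D$ be a divisor of degree zero on $X(\bar{\mathbb Q})$ whose class is a torsion point of $J(\mathbb Q^{\rm ab})$. If*
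$$\max\{24,\ 6\ell+6\}\,d(D)<\operatorname{gon}(X),$$
*then $D$ is supported on the cusps.*

*Proof.* We may assume that $D\neq0$. Let $\phi\in G$ be a Frobenius element at the chosen place, and put
$$D'=\bigl(T_\ell-\phi-\ell\langle\ell\rangle\phi^{-1}\bigr)D .$$
Then $d(D')\le(2\ell+2)\,d(D)$. The class of $D'$ is a torsion point of $J(\mathbb Q^{\rm ab})$, and it reduces to zero by (2.1).

Put $b=2$ if $\ell$ is odd and $b=3$ if $\ell=2$. Choose $\iota\in I$ with $\chi_\ell(\iota)=b$. By Lemma 5.1, the divisor $\iota D'-bD'$ is principal. Moreover,
$$d(\iota D'-bD')\le(b+1)(2\ell+2)\,d(D)<\operatorname{gon}(X).$$
So $\iota D'=bD'$ by Lemma 3.2. This gives $d(D')=b\,d(D')$, and hence $D'=0$.

We have shown that $T_\ell D\in\Lambda$. Since $T_\ell$ commutes with $\mathcal G$, it preserves $\Lambda$. Its characteristic polynomial $h$ on $\Lambda$ is monic, nonconstant and integral, and $h(T_\ell)D=0$. Proposition 2.1 now applies. ∎

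## 6. Torsion gonality of modular curves

*Proof of Theorem 1.3.* The upper bound was noted in the introduction. For the lower bound, let $D$ have torsion class and satisfy $\kappa(N)\,d(D)<\operatorname{gon}(X_1(N))$. By Lemma 3.3, $D$ is supported on algebraic points. By Proposition 4.1, its class is defined over $\mathbb Q^{\rm ab}$. By Proposition 5.2 with $\ell=\ell(N)$, it is supported on the cusps. ∎

*Proof of Theorem 1.4.* If $N\le2$ we replace $N$ by $4$, which does not change $\kappa(N)$. So assume that $N\ge3$.

With $\alpha=\operatorname{diag}(N,1)$ we have $\alpha\Gamma_1(N^2)\alpha^{-1}\subseteq\Gamma(N)\subseteq\Gamma$. Hence $z\mapsto Nz$ induces a finite map
$$\pi\colon X_1(N^2)\to X_\Gamma$$
over $\mathbb C$. The cusps of $X_1(N^2)$ are exactly the points above the cusps of $X_\Gamma$. Comparing hyperbolic areas gives $\deg\pi=\mu'/\mu$, where $\mu'$ is the index of $\Gamma_1(N^2)$.

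Let $D$ be a divisor of degree zero on $X_\Gamma$ with torsion class and $d(D)\le\mu/(101\kappa(N))$. Then $\pi^*D$ has torsion class. Since $\kappa(N^2)=\kappa(N)$, Theorem 3.1 gives
$$\kappa(N^2)\,d(\pi^*D)=\kappa(N)\,\frac{\mu'}{\mu}\,d(D)\le\frac{\mu'}{101}<\operatorname{gon}(X_1(N^2)).$$
By Theorem 1.3, $\pi^*D$ is supported on the cusps, and hence so is $D$. The last assertion follows by applying this to the difference of two effective divisors. ∎

The Manin–Drinfeld theorem allows us to leave the cuspidal part of a divisor unrestricted.

**Corollary 6.1.** *Let $\Gamma$, $N$ and $\mu$ be as in Theorem 1.4. Let $D=\sum n_xx$ be a non-cuspidal divisor of any degree on $X_\Gamma(\mathbb C)$, with $\sum|n_x|\le\mu/(101\kappa(N))$. If a nonzero multiple of $D$ is linearly equivalent to a divisor supported on the cusps, then $D=0$.*

*Proof.* Choose a cusp $c$ and put $D_0=D-(\deg D)\,c$. By the Manin–Drinfeld theorem, the class of $D_0$ is torsion. Since $d(D_0)\le\sum|n_x|$, Theorem 1.4 shows that $D_0$ is supported on the cusps. ∎

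In particular, let $W_d$ be the image of the $d$th symmetric power of $X_\Gamma$ in its Jacobian, with a cusp as base point. For $d\le\mu/(101\kappa(N))$, the torsion points on $W_d$ are exactly the images of the sums of $d$ cusps.

## 7. Points of small degree over arbitrary fields

Let $X_H=X_1(N)/H$ for a subgroup $H\subseteq(\mathbb Z/N\mathbb Z)^\times/\{\pm1\}$. Let $\mu_H$ be the corresponding index and $J_H$ the Jacobian. Throughout this section,
$$d\le\frac{\mu_H}{101\,\kappa(N)}.$$
The following extends [DS, Proposition 4.1], with a weaker constant, from $\mathbb Q$ to every subfield of $\mathbb C$.

**Corollary 7.1.** *Let $k\subseteq\mathbb C$ be a field such that $(\langle a\rangle-1)J_H(k)$ is a torsion group. Then every effective non-cuspidal $k$-rational divisor $D$ of degree $d$ on $X_H$ is invariant under $\langle a\rangle$.*

*Proof.* Let $c$ be a rational cusp. The class of $(\langle a\rangle-1)(D-dc)$ is torsion by assumption. The class of $(\langle a\rangle-1)c$ is torsion by the Manin–Drinfeld theorem. So $\langle a\rangle D-D$ has torsion class, and it vanishes by Theorem 1.4. ∎

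The next result says that new points of small degree can only appear when the rank grows. It needs no information on the growth of the torsion subgroup.

**Corollary 7.2.** *Let $k\subseteq L\subseteq\mathbb C$ be fields such that $J_H(L)/J_H(k)$ is a torsion group. Then every effective non-cuspidal $L$-rational divisor $D$ of degree $d$ on $X_H$ is $k$-rational.*

*Proof.* With $c$ as above, some positive multiple of $[D-dc]$ lies in $J_H(k)$. So $\sigma D-D$ has torsion class for every $\sigma\in\operatorname{Aut}(\mathbb C/k)$, and it vanishes by Theorem 1.4. The fixed field of $\operatorname{Aut}(\mathbb C/k)$ is $k$. ∎

## 8. Modular forms of small weight

Let $k\ge0$ be rational, and let $f$ be a holomorphic function on the upper half-plane. We call $f$ a *modular form of weight $k$ on $\Gamma$ with a multiplier system of finite order* if, for some $m\ge1$, the power $f^m$ is a holomorphic modular form of integral weight $km$ on $\Gamma$. No congruence condition is imposed on the multiplier system.

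Theorem 1.5 is the case $\kappa(N)=48$ of the following.

**Theorem 8.1.** *Let $f\ne0$ be such a form on a group containing $\Gamma(N)$. If $k\le12/(101\kappa(N))$, then $f$ has no zeros in the upper half-plane. A power of $f$ is then the product of a modular unit and a power of Dedekind's function $\eta$.*

*Proof.* As in Section 6, we may assume that $N\ge3$. We may also assume that $\Gamma=\Gamma(N)$, so that there are no elliptic points. Let $\mu$ be the index of $\Gamma$, and choose $m$ as above with $12\mid km$.

The zeros of $f$ in the upper half-plane define an effective non-cuspidal divisor $D$ on $X_\Gamma$. The valence formula for $f^m$ gives
$$\deg D\le\frac{k\mu}{12}\le\frac{\mu}{101\,\kappa(N)}.$$
The divisor of the modular function $f^m/\eta^{2km}$ is the sum of $mD$ and a divisor supported on the cusps. By Corollary 6.1 we have $D=0$, so this function is a modular unit. ∎

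**Remark 8.2.** The bound $1/404$ cannot be replaced by $1/5$. Let $t$ be a generator of the function field of $X(5)$ with its pole at a cusp $c$. Since $X(5)$ has genus $0$ and index $60$, there is a form $g$ of weight $12$ on $\Gamma(5)$ with divisor $60c$. For any $\beta\in\mathbb C$, the function $(t-\beta)g^{1/60}$ is a form of weight $1/5$ with a multiplier system of finite order. For all but finitely many $\beta$, it has a zero in the upper half-plane.
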